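\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\dcup}{\mathbin{\dot\cup}}

\begin{document}

\title{Spanning trees of large maximum degree in Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(n)$ be the largest integer such that, for every $n$-vertex tree $T$ of maximum degree at most $D(n)$, Waiter can force Client to build a copy of $T$ in the unbiased Waiter-Client game on $K_n$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge proved that $1/3-o(1)\le D(n)/n\le 0.499+o(1)$. We improve both bounds and show that $0.4375-o(1)\le D(n)/n\le 0.46+o(1)$. Our strategy for Waiter takes a linear number of rounds. We also prove that $1/3$ is the exact threshold if Waiter has to win within $n+o(n)$ rounds.
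\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An unbiased Waiter-Client game is given by a finite set, called the board, and a family of its subsets, called the winning sets. In every round Waiter points at two unclaimed elements. Client keeps one of them and Waiter gets the other. A single element left over at the end goes to Waiter. Waiter wins if Client ends up owning a whole winning set, and Client wins otherwise. These games go back to Beck~\cite{beck2002}, and the books~\cite{beck2008,HKSS} describe their place among positional games.

Here the board is the edge set of $K_n$. Client's edges are called red and Waiter's edges blue. For a tree $T$ on $n$ vertices, $\WC(n,T)$ is the game in which Waiter wants a red copy of $T$. Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{fast} showed that she wins within $n$ rounds if $\Delta(T)\le c\sqrt n$ for a small constant $c>0$, and they asked how large the maximum degree may be.

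\begin{question}[\cite{fast}]
Determine the largest integer $D(n)$ for which Waiter wins $\WC(n,T)$ whenever $T$ is an $n$-vertex tree with $\Delta(T)\le D(n)$.
\end{question}

Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge proved in~\cite{universal} that Waiter can force all spanning trees of maximum degree at most $cn/\log n$ at once. In~\cite{source} they showed that $D(n)$ is linear, and more precisely that
\[
\left(\tfrac13-o(1)\right)n\le D(n)\le (0.499+o(1))n .
\]
To our knowledge these are the best bounds so far. The next two theorems improve them to
\[
\tfrac{7}{16}\,n-O(1)\le D(n)\le 0.46\,n+O\big(\sqrt{n\log n}\big),
\]
which reduces the gap between the constants from about $0.166$ to $0.0225$.

\begin{theorem}\label{thm:lower}
There are constants $K$ and $n_0$ such that for every tree $T$ on $n\ge n_0$ vertices with $\Delta(T)\le \frac7{16}n-K$, Waiter can win $\WC(n,T)$ within $8n$ rounds.
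\end{theorem}

\begin{theorem}\label{thm:upper}
There are constants $K$ and $n_0$ such that for every $n\ge n_0$, Client wins $\WC(n,T)$ for some $n$-vertex tree $T$ with $\Delta(T)\le 0.46n+K\sqrt{n\log n}$.
\end{theorem}

For $\Delta(T)<(1/3-\eps)n$, the strategy of~\cite{source} needs only $n+O(\sqrt n)$ rounds, whereas ours may waste linearly many. This cannot be avoided. By our third result, the constant $1/3$ is best possible for strategies that win within $n+o(n)$ rounds.

\begin{theorem}\label{thm:fast}
Let $\eps\in(0,\frac1{10})$ and let $n$ be large enough. There is an $n$-vertex tree $T$ with $\Delta(T)\le(\frac13+\eps)n$ such that Client can avoid a red copy of $T$ during the first $(1+\eps^2/100)n$ rounds of $\WC(n,T)$.
\end{theorem}

In~\cite{source}, Waiter fixes the images of the vertices of large degree at the start. We let her keep twelve candidates and decide late. She repeatedly makes Client divide a set of vertices between two candidates. An even division gives her large stars that cover the board. An uneven division gives her a candidate whose red degree is above average, and she carries this surplus into the next attempt. After boundedly many attempts Client has no good answer.

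For Theorem~\ref{thm:upper} we follow~\cite{source} in using a tree with two large stars, and in letting Client toss a biased coin when he is offered two adjacent edges. The new point is to use the bias sparingly. It is applied only to a matching of vertex pairs that Waiter has used very often, for a limited time, and in a random direction.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains notation and the results that we quote. In Section~\ref{sec:stars} we show how Waiter forces three stars of prescribed sizes that cover a given set. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:fast} are proved in Sections~\ref{sec:trees}, \ref{sec:avoid} and~\ref{sec:delay}, respectively. Section~\ref{sec:concluding} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
An edge is \emph{free} if it has no color yet. We write $\deg_C(v)$ for the red degree of $v$. A vertex $x$ is \emph{red on} a set $U$ if all edges between $x$ and $U$ are red, and \emph{free on} $U$ if all of them are free. A round in which Waiter offers $uv$ and $uw$ is a \emph{$vw$-cherry} with \emph{center} $u$. Disjoint unions are denoted by $\dcup$.

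Waiter mostly uses two operations. They repeat the two kinds of offers from which the shrinking operations of~\cite{source} are built.
\begin{itemize}
\item Let $x$ be free on $U$. We say that $x$ \emph{halves} $U$ if Waiter chooses $\lfloor|U|/2\rfloor$ disjoint pairs $\{u,u'\}\subseteq U$ and offers $xu,xu'$ for each of them. The $\lfloor |U|/2\rfloor$ red neighbors of $x$ obtained in this way form the \emph{red half} of $U$, and the remaining vertices form the other half.
\item Let $x$ and $y$ be free on $U$. We say that $x$ and $y$ \emph{share} $U$ if Waiter offers $xu,yu$ for every $u\in U$. Each of $x,y$ \emph{receives} its red neighbors in $U$. These two sets partition $U$, and their sizes are up to Client.
\end{itemize}

\subsection{Probabilistic tools}
Our games are finite and have perfect information. So Client can achieve a goal if he has a randomized strategy that achieves it with positive probability against each deterministic strategy of Waiter. Once Waiter's strategy is fixed, we regard every random decision of Client as one step of a random process.

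\begin{lemma}\label{lem:azuma}
Let $k$ be a constant, and let $Z_1,Z_2,\dots$ be random variables such that $Z_i$ is determined by the first $i$ steps and $|Z_i|\le k$. Suppose that $Z_i=0$ unless step $i$ is \emph{active}, that the first $i-1$ steps determine whether step $i$ is active, and that there are never more than $kn$ active steps. Let $\bar Z_i$ be the expectation of $Z_i$ given the first $i-1$ steps. Then with probability $1-o(n^{-3})$,
\[
\max_j\Big|\sum_{i\le j}(Z_i-\bar Z_i)\Big|=O\big(\sqrt{n\log n}\big).
\]
\end{lemma}

\begin{proof}
Along the active steps, the partial sums form a martingale of length at most $kn$ with differences bounded by $2k$. Apply Azuma's inequality (see~\cite{JLR}) and a union bound over the at most $kn$ partial sums.
\end{proof}

\subsection{Positional games tools}
We use three results from~\cite{source}, numbered as in the arXiv version. The two lemmas refine results of~\cite{fast}.

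\begin{theorem}[Theorem 1.2 in~\cite{source}]\label{thm:old}
Fix $\eps\in(0,\frac13)$. If $m$ is large enough and $T$ is an $m$-vertex tree with $\Delta(T)<(\frac13-\eps)m$, then Waiter wins $\WC(m,T)$ within $m+O(\sqrt m)$ rounds.
\end{theorem}

\begin{lemma}[Lemma 3.2 in~\cite{source}]\label{lem:path}
For $m\ge8$ and any two vertices $x,y$ of $K_m$, Waiter can force a red Hamilton path from $x$ to $y$ within $m$ rounds.
\end{lemma}

The edge $xy$ need not be free here, since it lies on no such path. If the strategy asks for it, Waiter skips that round and continues as if Client had taken $xy$.

\begin{lemma}[Lemma 3.3 in~\cite{source}]\label{lem:matching}
For $t\ge4$, Waiter can force a red perfect matching in $K_{t,t}$ within $t+1$ rounds.
\end{lemma}

\section{Forcing three stars}\label{sec:stars}

In this section the board is the complete bipartite graph with classes $X$ and $V$, where $|X|=12$ and $N:=|V|$ is large. A vertex of $X$ is \emph{new} if it is free on $V$. Only Theorem~\ref{thm:stars} will be needed later.

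\subsection{Covers}
We measure a set $U\subseteq V$ by its \emph{mass} $\mu(U):=16|U|/N$, so that $\mu(V)=16$.

\begin{definition}
A \emph{cover} of a set $B\subseteq V$ consists of three distinct vertices $x,y,z\in X$ and sets $A_x,A_y,A_z$ with union $B$, such that each of the vertices is red on its set. The \emph{range} of $x$ is the interval $[l_x,d_x]$, where
\[
l_x:=\mu\big(A_x\setminus(A_y\cup A_z)\big),\qquad d_x:=\mu(A_x),
\]
and similarly for $y$ and $z$. A cover has \emph{type} $(I_1,I_2,I_3)$ if it is a cover of $V$ and its three ranges, in some order, contain the intervals $I_1,I_2,I_3$.
\end{definition}

\begin{lemma}\label{lem:hall}
Consider a cover of $V$ by $x,y,z$. Let $n_x,n_y,n_z$ be integers with sum $N$ such that $16n_u/N\in[l_u,d_u]$ for each $u\in\{x,y,z\}$. Then there is a partition $V=V_x\dcup V_y\dcup V_z$ with $V_u\subseteq A_u$ and $|V_u|=n_u$ for each $u$.
\end{lemma}

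\begin{proof}
We have $|A_x|\ge n_x$ and $|A_y\cup A_z|=N-l_xN/16\ge n_y+n_z$. The symmetric inequalities hold too, and $|A_x\cup A_y\cup A_z|=N$. Hence Hall's theorem applies.
\end{proof}

From here up to and including Lemma~\ref{lem:balanced} we ignore rounding. Each strategy below halves a set, or selects a set of prescribed mass, only a bounded number of times, and each time the error is at most one vertex. So all statements about masses and ranges hold up to an additive error $O(1/N)$ with an absolute implied constant. The property of being a cover always holds exactly, because it will only rely on sets that were shared or on which a vertex is already red.

\begin{lemma}\label{lem:complete}
Let $A,M\subseteq V$ be disjoint and let $x,y,z\in X$ be distinct. Suppose that $x$ is red on $A$, that $y$ and $z$ are free on $A$, and that $y$ and $z$ have shared $M$, receiving masses $g$ and $g'$. Offering only edges between $\{y,z\}$ and $A$, Waiter can force a cover of $A\cup M$ in which $x,y,z$ have the ranges
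\[
[\mu(A)/4,\ \mu(A)],\qquad [g,\ g+\mu(A)/2],\qquad [g',\ g'+\mu(A)/2].
\]
\end{lemma}

\begin{proof}
Let $y$ halve $A$, and let $z$ halve each of the two halves. Take $A_x=A$, and let $A_y,A_z$ be the red neighborhoods of $y,z$ in $A\cup M$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $x,y,z$ are free on $R\subseteq V$ and form a cover of $V\setminus R$. Waiter can extend it to a cover of $V$ in such a way that $d_x+d_y$ grows by $\mu(R)$, $d_z$ grows by $\mu(R)/2$, and $2l_x-d_x$, $2l_y-d_y$ and $l_z$ do not change.
\end{lemma}

\begin{proof}
Let $x$ and $y$ share $R$, and let $z$ halve each of the two parts. Add the new red neighbors to $A_x,A_y,A_z$. If $x$ receives mass $\gamma$, then $d_x$ grows by $\gamma$ and $l_x$ grows by $\gamma/2$. The same holds for $y$. Finally, $l_z$ does not change because $R\subseteq A_x\cup A_y$.
\end{proof}

Applying the two lemmas one after the other gives the following.

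\begin{corollary}\label{cor:step}
In the setting of Lemma~\ref{lem:complete}, suppose that $x,y,z$ are free on $R:=V\setminus(A\cup M)$. Then Waiter can force a cover of $V$ with
\begin{gather*}
d_x+d_y=\tfrac32\mu(A)+\mu(R)+g,\qquad l_z=g',\qquad d_z=g'+\tfrac12\mu(A\cup R),\\
2l_x-d_x=-\tfrac12\mu(A),\qquad 2l_y-d_y=g-\tfrac12\mu(A).
\end{gather*}
\end{corollary}

\subsection{Even and uneven divisions}
The first lemma below exploits an even division by Client. The second shows how Waiter accumulates the surplus from uneven ones.

\begin{lemma}\label{lem:even}
Suppose that $r\in X$ is red on a set $R$ of mass $8$, and that two other vertices, both free on $R$, have shared $V\setminus R$. If neither of them received mass more than $5$, then Waiter can force a cover of type $([5,8],[4,7],[2,8])$.
\end{lemma}

\begin{proof}
The masses received are $8-\beta$ and $\beta$ for some $\beta\in[3,4]$. Lemma~\ref{lem:complete} gives the ranges $[8-\beta,12-\beta]$, $[\beta,\beta+4]$ and $[2,8]$.
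\end{proof}

\begin{lemma}\label{lem:two}
Let $B\subseteq V$ have mass $10.5$. Offering only edges between $B$ and seven new vertices, Waiter can force two of these vertices to have red neighborhoods of mass at least $5$ each, whose union misses a subset of $B$ of mass at most $2$.
\end{lemma}

\begin{proof}
Fix sets $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_5\subseteq B$ with $\mu(U_{j+1}\setminus U_j)=(5-j)/2$. This is possible, as then $\mu(U_5)=7.5$. Call a vertex of $X$ \emph{$j$-rich} if it is free on $V\setminus U_j$ and its red neighborhood has mass at least $\mu(U_j)/2+j/4$. A new vertex is $0$-rich.

Suppose that $q$ is $j$-rich, where $j\le4$. Waiter takes another new vertex $p$. She lets $p$ halve the red neighborhood of $q$, and also the rest of $U_j$. Then $p$ and $q$ share $U_{j+1}\setminus U_j$. Now the masses of their red neighborhoods add up to at least $\mu(U_{j+1})+j/4$, and the part of $U_{j+1}$ missed by both has mass at most $\mu(U_j)/4-j/8$.

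If $p$ or $q$ is $(j+1)$-rich, Waiter continues with that vertex. Otherwise both red neighborhoods have mass at least $\mu(U_{j+1})/2-1/4$. In this case $q$ halves $B\setminus U_{j+1}$, and $p$ halves each of the two halves. Both red neighborhoods then have mass at least $10.5/2-1/4=5$, and the part of $B$ missed by both has mass at most
\[
\frac{\mu(U_j)}4-\frac j8+\frac{10.5-\mu(U_{j+1})}{4}=\frac{10.5-(5-j)/2}{4}-\frac j8=2,
\]
as required.

It remains to treat the case that a $5$-rich vertex $q$ appears. At that point six vertices have been used. Let $q$ halve $B\setminus U_5$, so that its red neighborhood has mass at least $6.5$. A seventh vertex halves this neighborhood, and also the rest of $B$. It gets mass $5.25$, and the part of $B$ missed by both has mass at most $(10.5-6.5)/2=2$.
\end{proof}

\subsection{Forcing stars of prescribed sizes}
We need two types of covers, one for stars of clearly different sizes and one for stars of nearly equal sizes. Both strategies begin with the following \emph{opening}.

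A new vertex $r$ halves $V$, and $R$ denotes the red half. Two new vertices share $V\setminus R$. If Lemma~\ref{lem:even} applies, Waiter uses it and stops; the resulting cover has both of the types in Lemmas~\ref{lem:unbalanced} and~\ref{lem:balanced}. Otherwise one of the two vertices, called $x$, is red on a set $A\subseteq V\setminus R$ of mass $5$ and is free on $R$. The set $M:=V\setminus(A\cup R)$ has mass $3$. Two new vertices $y,z$ share $M$, and we name them so that $y$ receives mass $g\ge1.5$. The opening uses five vertices of $X$.

\begin{lemma}\label{lem:unbalanced}
Waiter can force a cover of type $([5.5,7.5],[4,7],[2,5])$.
\end{lemma}

\begin{proof}
We first show that, after the opening, Waiter can either finish by Lemma~\ref{lem:even} or force a cover of $V$ with
\begin{equation}\label{eq:mid}
d_x+d_y\ge17.5,\quad 2l_x\le d_x-2.5,\quad 2l_y\le d_y+0.5,\quad [2,5]\subseteq[l_z,d_z].
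\end{equation}
If $g\ge2$, then \eqref{eq:mid} follows from Corollary~\ref{cor:step}, since $g\le 3$.

If $g<2$, then each of $y,z$ has received a part of $M$ of mass between $1$ and $2$. Waiter lets them share $A$ as well. Unless Lemma~\ref{lem:even} applies, one of them has now received total mass more than $5$. After renaming, this vertex is $y$. With $A_x=A$ we get a cover of $A\cup M$ in which
\[
l_x=0,\quad d_x=5,\qquad l_y\le2,\quad d_y\ge5,\qquad l_z\le2,\quad d_z\ge1 .
\]
Lemma~\ref{lem:extend} turns it into a cover satisfying~\eqref{eq:mid}. We continue with two cases.

\smallskip\noindent\emph{Case 1: $d_x,d_y\le10.5$.}
By~\eqref{eq:mid} we have $d_x,d_y\ge7$, $l_x\le4$ and $l_y\le5.5$. If $d_y\ge7.5$, then the ranges of $y$ and $x$ contain $[5.5,7.5]$ and $[4,7]$, respectively. If $d_y<7.5$, then $l_y\le4$ and $d_x\ge10$, so the same is true with $x$ and $y$ exchanged.

\smallskip\noindent\emph{Case 2: $\max\{d_x,d_y\}>10.5$.}
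Then some vertex $r'$ is red on a set $B$ of mass $10.5$. Waiter applies Lemma~\ref{lem:two} with the seven remaining new vertices, and lets the two resulting vertices share $V\setminus B$. They receive masses $5.5-\beta$ and $\beta$ for some $\beta\in[0,2.75]$. Together with $r'$ and $A_{r'}=B$, they form a cover of type
\[
\big([5.5-\beta,\,10.5-\beta],\ [\beta,\,\beta+5],\ [2,\,10.5]\big).
\]
The first interval contains $[5.5,7.5]$. The second contains $[4,7]$ if $\beta\ge2$, and it contains $[2,5]$ if $\beta\le2$. The third contains both $[4,7]$ and $[2,5]$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Waiter can force a cover of type $([5.3,7.5],[4.5,5.9],[4,5.4])$.
\end{lemma}

\begin{proof}
After the opening, Waiter forces a cover of $V$ with
\begin{equation}\label{eq:mid2}
\begin{gathered}
16.75\le d_x+d_y\le18,\qquad [1.5,6.5]\subseteq[l_z,d_z],\\
2l_x\le d_x-0.25,\qquad 2l_y\le d_y-0.25 .
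\end{gathered}
\end{equation}
If $g\le2.25$, then Corollary~\ref{cor:step} provides such a cover. If $g>2.25$, then $y$ is red on a set $A'\subseteq M$ of mass $2.25$, and it is free on the set $V\setminus M$ of mass $13$. Two new vertices share $M\setminus A'$, and the larger part has mass between $0.375$ and $0.75$. Rename $y$ as $x$, and call the two new vertices $y$ and $z$, where $y$ has the larger part. Now Corollary~\ref{cor:step}, applied to $A'$ and $M\setminus A'$, gives~\eqref{eq:mid2}.

By the symmetry of~\eqref{eq:mid2} we may assume that $d_x\ge d_y$. If $d_x\le10.8$, then $l_x\le5.275$ and $d_x\ge8$. Moreover $5.95\le d_y\le9$, and hence $l_y\le4.5$. So the cover has the required type.

Otherwise $x$ is red on a set of mass $10.8$. Two new vertices share its complement, and the smaller part has mass $\beta\le2.6$. Lemma~\ref{lem:complete} gives the ranges $[5.2-\beta,10.6-\beta]$, $[2.7,10.8]$ and $[\beta,\beta+5.4]$, which contain the required intervals. At most nine vertices of $X$ were used.
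\end{proof}

In the main result of this section, the star sizes may still be changed slightly after the game has been played.

\begin{theorem}\label{thm:stars}
For every $s>0$ there is $K'>0$ such that the following holds for large $N$. Let $a_1,a_2,a_3\in[N/8+K',\,0.468N]$ be real numbers with sum $N$. Within $6N$ rounds Waiter can force distinct vertices $x_1,x_2,x_3\in X$ to have the following property. For all integers $n_1,n_2,n_3$ with sum $N$ and $|n_i-a_i|\le s$, there is a partition $V=V_1\dcup V_2\dcup V_3$ such that $|V_i|=n_i$ and $x_i$ is red on $V_i$ for each $i$.
\end{theorem}

\begin{proof}
Put $\alpha_i=16a_i/N$ and assume that $\alpha_1\ge\alpha_2\ge\alpha_3$. Then $\alpha_1\le7.488$ and $\alpha_3\ge2+16K'/N$. Moreover,
\[
\frac{16-\alpha_1}2\le\alpha_2\le\frac{16-\alpha_3}2\le\alpha_1 .
\]
If $\alpha_3\le4.8$, then
\[
\alpha_1\in[5.6,\,7.488],\qquad \alpha_2\in[4.256,\,7-8K'/N],\qquad\alpha_3\in[2+16K'/N,\,4.8],
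\]
and Waiter uses Lemma~\ref{lem:unbalanced}. If $\alpha_3>4.8$, then
\[
\alpha_1\in[16/3,\,6.4],\qquad\alpha_2\in[4.8,\,5.6],\qquad\alpha_3\in[4.8,\,16/3],
\]
and she uses Lemma~\ref{lem:balanced}. In both cases $\alpha_i$ lies in the $i$-th interval of the type, at distance at least $8K'/N$ from its endpoints. For large $K'$, this distance exceeds $16s/N$ plus the rounding error $O(1/N)$. So Lemma~\ref{lem:hall} gives the partitions. The board has $12N$ edges, which bounds the number of rounds.
\end{proof}

\section{Forcing spanning trees with large maximum degree}\label{sec:trees}

This section contains the proof of Theorem~\ref{thm:lower}. As in~\cite{krivelevich,fast,source}, bare paths and a matching of leaves are embedded separately from the rest of the tree. All constants hidden in $O(1)$ are absolute and do not depend on $K$.

Let $n$ be large, and let $T$ be an $n$-vertex tree with $\Delta:=\Delta(T)\le\frac7{16}n-K$. By Theorem~\ref{thm:old} we may assume that $\Delta\ge0.3n$. Root $T$ at a vertex $v_1$ of degree $\Delta$. The \emph{weight} of a set of vertices is the total number of their children.

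\begin{claim}\label{claim:groups}
The non-leaves of $T$ can be partitioned into sets $G_1=\{v_1\}$, $G_2$, $G_3$ whose weights $w_1,w_2,w_3$ lie in $[n/8+2K-1,\,0.467n]$.
\end{claim}

\begin{proof}
The weight $w_1=\Delta$ lies in this interval. The other non-leaves have total weight $w=n-1-\Delta$, where $\frac9{16}n-1\le w\le0.7n$. As $w>\Delta$, there are at least two of them. Start with singletons, and merge the two lightest classes as long as there are at least three classes. A merged class has weight at most $2w/3$. So each of the two final classes has weight at most $\max\{\Delta,2w/3\}\le0.467n$. Hence each has weight at least $\min\{w-\Delta,w/3\}\ge n/8+2K-1$.
\end{proof}

For $i=2,3$, let $v_i$ be a vertex of $G_i$ with the largest number of leaf children.

At most $n/7$ of the $\Delta$ components of $T-v_1$ have more than six vertices. Let $h$ be a large absolute constant. Choose $h$ components that have at most six vertices each and avoid $v_2$ and $v_3$, and let $H$ be the union of their vertex sets.

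A \emph{twig} is a non-leaf all of whose children are leaves. Let $T_0$ be the smallest subtree containing $H\cup\{v_1,v_2,v_3\}$. If at most three twigs lie outside $T_0$, replace $T_0$ by the smallest subtree that contains these twigs as well. Then the number of twigs outside $T_0$ is zero or at least four. Every vertex other than $v_1$ has degree at most six in $T_0$, and every leaf of $T$ that lies in $T_0$ belongs to $H$.

Mark the vertices $v_1,v_2,v_3$, their neighbors in $T_0$, the vertices of $H$, and all vertices of $T_0$ whose degree in $T_0$ is not two. There are $O(1)$ marked vertices. The unmarked vertices of $T_0$ induce $O(1)$ paths, each of which connects two marked vertices outside $H\cup\{v_1,v_2,v_3\}$. Call such a path \emph{long} if it has at least six unmarked vertices. Let $S$ be obtained from $V(T_0)$ by deleting the unmarked vertices of the long paths. Then $|S|=O(1)$.

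Fix a set $H_0\subseteq H$ of nine vertices and put $S'=S\setminus(H_0\cup\{v_1,v_2,v_3\})$. Finally, let $D_i$ be the set of vertices outside $S$ whose parent lies in $G_i$. The sets $D_1,D_2,D_3$ partition $V(T)\setminus S$, and $w_i-|S|\le|D_i|\le w_i$.

\subsection*{Strategy description}
Waiter plays in four stages.

\smallskip\noindent\textbf{Stage I.}
She forces a red clique $X$ on twelve vertices, and a red copy of $T[S']$ in the common red neighborhood of $X$.

\smallskip\noindent\textbf{Stage II.}
Using Theorem~\ref{thm:stars}, she finds images $x_1,x_2,x_3\in X$ for $v_1,v_2,v_3$ and completes the embedding of $T[S]$. She also obtains a partition of the unused vertices into sets of sizes $|D_1|,|D_2|,|D_3|$ on which $x_1,x_2,x_3$, respectively, are red.

\smallskip\noindent\textbf{Stage III.}
She embeds the remaining non-leaves, and one leaf child of each twig outside $T_0$.

\smallskip\noindent\textbf{Stage IV.}
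She embeds the remaining leaves.

\subsection*{Strategy discussion}
We check that each stage can be carried out.

\smallskip\noindent\textbf{Stage I analysis.}
Put $m_{12}=|S'|$ and $m_{j-1}=2m_j+1$ for $1\le j\le 12$, and fix a set $Y_0$ of $m_0=O(1)$ vertices of $K_n$. Waiter uses the usual Ramsey-type construction. For $j=1,\dots,12$ she picks a vertex of $Y_{j-1}$, puts it into $X$, and lets it halve the rest of $Y_{j-1}$. The red half is $Y_j$, so $|Y_j|=m_j$.

Let $Y=Y_{12}$ and $Z=Y_0\setminus(X\cup Y)$. All edges inside $X$ and between $X$ and $Y$ are red, all edges inside $Y$ are free, and every vertex of $Z$ lies in exactly one blue edge.

The forest $T[S']$ has maximum degree at most six, so it extends to a tree on $S'$ of maximum degree at most eight. Since $|S'|\ge h-9$ and $h$ is large, Theorem~\ref{thm:old} lets Waiter force a red copy of $T[S']$ by playing inside $Y$. The stage lasts $O(1)$ rounds.

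\smallskip\noindent\textbf{Stage II analysis.}
Let $V=V(K_n)\setminus Y_0$ and $N=|V|=n-m_0$. Put $s=m_0$ and $a_i=w_iN/(n-1)$. The numbers $a_i$ have sum $N$ and satisfy $w_i-s\le a_i\le w_i$. Let $K'$ be the constant that Theorem~\ref{thm:stars} gives for $s$, and set $K=K'+s+1$. By Claim~\ref{claim:groups} we have $N/8+K'\le a_i\le0.468N$. So Waiter can play according to Theorem~\ref{thm:stars} between $X$ and $V$, and she obtains $x_1,x_2,x_3$.

Map $v_i$ to $x_i$, and map $H_0$ onto the other nine vertices of $X$. Together with the copy of $T[S']$, this is a red copy of $T[S]$ on $X\cup Y$.

If $z\in Z$ has no red edge to $\{x_1,x_2,x_3\}$, then at least two of these three edges are free, and Waiter offers two of them. This yields a partition $Z=Z_1\dcup Z_2\dcup Z_3$ with $x_i$ red on $Z_i$. The numbers $n_i=|D_i|-|Z_i|$ have sum $N$. Since $|S|+|Z|=s$, we have $w_i-s\le n_i\le w_i$, and so $|n_i-a_i|\le s$. Let $V_1,V_2,V_3$ be the partition given by Theorem~\ref{thm:stars}, and fix a bijection
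\[
\varphi\colon V(T)\setminus S\to V\cup Z\qquad\text{with}\qquad\varphi(D_i)=V_i\cup Z_i .
\]
Then $x_i$ is red on $\varphi(D_i)$. Moreover, every colored edge that meets $V\cup Z$ has its other endpoint in $X$. The stage lasts at most $6n+O(1)$ rounds.

\smallskip\noindent\textbf{Stage III analysis.}
We partition $V(T)\setminus S$ into the following classes:
\begin{itemize}
\item for each long path, the set of its unmarked vertices;
\item the set $J$ of non-leaves outside $T_0$ whose parent is $v_1$, $v_2$ or $v_3$;
\item the set $Q\cup M$, where $Q$ consists of all other non-leaves outside $T_0$, and $M$ contains one leaf child of each twig outside $T_0$;
\item for $i=1,2,3$, the set $L_i$ of leaves in $D_i\setminus M$.
\end{itemize}
Each class will be mapped onto its image under $\varphi$, though not necessarily by $\varphi$.

For each long path, Waiter applies Lemma~\ref{lem:path} to the image of its class together with the images of the two marked vertices that it connects. The latter lie in $Y$, so all edges she needs are free. This completes a red copy of $T_0$. The set $J$ is mapped by $\varphi$, and the edges to the parents are already red.

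Next, as long as some embedded vertex $u$ has $k\ge1$ unembedded children in $Q$, Waiter \emph{processes} $u$ as follows. Since $T_0$ is a subtree containing the root, the subtrees rooted at these children are disjoint from $T_0$. Each of them contains a twig, so $|M|\ge k$. Hence at least $k+|M|\ge2k$ vertices of $\varphi(Q\cup M)$ are unused. The image of $u$ halves a set of $2k$ of them, and the children are mapped to the red half. The edges needed for this are free. Indeed, $u\notin H\cup\{v_1,v_2,v_3\}$, so its image is not in $X$, while every colored edge at an unused vertex leads to $X$ or to the image of a vertex processed earlier.

In this way all non-leaves get embedded, and $|M|$ vertices of $\varphi(Q\cup M)$ remain unused. No twig has been processed, so the images of the $|M|$ twigs outside $T_0$ are free on these vertices. As $|M|=0$ or $|M|\ge4$, Waiter can embed $M$ by Lemma~\ref{lem:matching}.

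\smallskip\noindent\textbf{Stage IV analysis.}
At the start of this stage, every colored edge that meets some $\varphi(L_i)$ still has its other endpoint in $X$. The set $L_1$ consists of children of $v_1$ and is mapped by $\varphi$.

Let $i\in\{2,3\}$. All leaf children of $v_i$ belong to $L_i$, because $v_i\in V(T_0)\setminus (H\cup\{v_1\})$. Waiter embeds them last. Before that, she goes through the vertices $u\in G_i\setminus\{v_i\}$ that have children in $L_i$. Such a vertex is not in $H$, so its image is not in $X$ and is free on $\varphi(L_i)$. If $u$ has $k$ children in $L_i$, then $v_i$ has at least $k$ leaf children by the choice of $v_i$. So at least $2k$ vertices of $\varphi(L_i)$ are unused. The image of $u$ halves a set of $2k$ of them, and the children of $u$ in $L_i$ are mapped to the red half.

Finally, the leaf children of $v_i$ are mapped to the remaining vertices of $\varphi(L_i)\subseteq\varphi(D_i)$, on which $x_i$ is red. This completes a red copy of $T$.

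Stages III and IV together last at most $n+O(1)$ rounds. So the whole strategy takes at most $7n+O(1)\le8n$ rounds. \hfill$\Box$

\section{Avoiding trees with large maximum degree}\label{sec:avoid}

Attaching $d$ leaves to each end of a path on $n-2d$ vertices gives a tree of maximum degree $d+1$ that contains two vertex-disjoint stars with $d$ edges each. So Theorem~\ref{thm:upper} is a consequence of the following result.

\begin{theorem}\label{thm:twostars}
There is a constant $K$ such that for large $n$, Client can play on $K_n$ so that there are no two vertex-disjoint red stars with at least $0.46n+K\sqrt{n\log n}$ edges each.
\end{theorem}

\begin{proof}
We write $\approx$, $\lesssim$ and $\gtrsim$ for relations that hold up to an additive error $O(\sqrt{n\log n})$. We treat $0.4n$ and $0.6n$ as integers, and we ignore the possible last edge that is never offered. Both cause errors $O(1)$ only.

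Client maintains a family of disjoint vertex pairs, called \emph{couples}, which is empty at the start. He plays as follows.
\begin{itemize}
\item Right after the $(0.4n)$-th $vw$-cherry, if neither $v$ nor $w$ is in a couple, he makes $\{v,w\}$ a couple. He then tosses a fair coin to declare one of $v,w$ \emph{high} and the other one \emph{low}.
\item The $j$-th $vw$-cherry is \emph{biased} if $\{v,w\}$ is a couple and $0.4n<j\le0.6n$. In a biased cherry he takes the edge at the high vertex of this couple with probability $0.7$, and the other edge with probability $0.3$.
\item In every other round he takes each edge with probability $1/2$.
\end{itemize}

Fix a strategy of Waiter and two vertices $x,y$. Let $u$ be the number of common blue neighbors of $x$ and $y$ at the end of the game. We show that with probability $1-o(n^{-2})$,
\begin{equation}\label{eq:goal}
\min\{\deg_C(x),\deg_C(y)\}\lesssim0.46n\qquad\text{or}\qquad u\gtrsim0.08n .
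\end{equation}
Disjoint red stars at $x$ and $y$ with $d$ edges each require that both red degrees are at least $d$ and that $u\le n-2d$. So the theorem follows from~\eqref{eq:goal} by a union bound over all pairs. Below we apply Lemma~\ref{lem:azuma} four times and assume that its conclusions hold. Each time, the active steps are the rounds involving an edge at $x$ or $y$, together with the coin tosses for new couples.

Let $P$ be the set of vertices outside $\{x,y\}$ that are not the center of an $xy$-cherry, and put $s=|P|$. The edges between $\{x,y\}$ and $P$ are called \emph{spokes}. The two spokes at $v\in P$ are colored in different rounds. We denote the first by $e_v$ and the second by $f_v$. Put $\chi(v)=1$ if $e_v$ is blue and $\chi(v)=-1$ if it is red, and let $P^+=\{v\in P:\chi(v)=1\}$.

When a spoke $e$ is offered, it becomes red with probability $\frac12+\frac15\beta(e)$ for some $\beta(e)\in\{-1,0,1\}$. At that moment it is already known that $e$ is a spoke, and whether it is a first or a second one. Lemma~\ref{lem:azuma} therefore gives
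\begin{equation}\label{eq:first}
|P^+|\approx\frac s2-\frac15\sum_{v\in P}\beta(e_v)\qquad\text{and}\qquad u\approx\frac{|P^+|}2-\frac15\sum_{v\in P^+}\beta(f_v).
\end{equation}
The indicator function of $P^+$ is $(1+\chi)/2$. Hence
\begin{equation}\label{eq:u}
u\approx\frac s4-\frac{\Sigma_1+\Sigma_2}{10},
\end{equation}
where
\[
\Sigma_1=\sum_{v\in P}\big(\beta(e_v)+\beta(f_v)\big),\qquad \Sigma_2=\sum_{v\in P}\chi(v)\beta(f_v).
\]

A spoke $e$ with $\beta(e)\ne0$ is offered in a biased cherry. We call it \emph{inner} if the center of this cherry is $x$ or $y$, and \emph{outer} otherwise. Let $\rho$ be the number of outer spokes. Let $\nu^+$ and $\nu^-$ be the numbers of spokes with $\beta(e)=1$ and $\beta(e)=-1$, respectively.

\begin{claim}\label{claim:u}
We have \textup{(a)} $u\gtrsim(s-\rho)/5$ and \textup{(b)} $u\gtrsim s/5-\nu^+/10$.
\end{claim}

\begin{proof}
(a) Apart from the one round in which $xy$ is offered, inner spokes are offered in pairs with opposite values of $\beta$. Thus $\Sigma_1\le\rho+1$.

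Put $\sigma(v)=1$ if $v$ is high, $\sigma(v)=-1$ if $v$ is low, and $\sigma(v)=0$ if $v$ is in no couple. An inner spoke $e$ at $v\in P$ has $\beta(e)=\sigma(v)$. Write $\rho=\rho_1+\rho_2$, where $\rho_1$ counts first spokes and $\rho_2$ counts second spokes.

We follow the sum $\sum_{v}\chi(v)\sigma(v)$ during the game, where each factor counts as $0$ until it is determined. The coin toss for a new couple changes the sum by $0$ in expectation. Coloring $e_v$ changes the term of $v$ by $-\frac25\beta(e_v)\sigma(v)$ in expectation, with the current value of $\sigma(v)$. This is at most $\frac25$ if $e_v$ is outer, and at most $0$ otherwise. So by Lemma~\ref{lem:azuma}, at the end of the game
\[
\sum_{v\in P}\chi(v)\sigma(v)\lesssim\tfrac25\rho_1 .
\]
If $f_v$ is not outer, then $\beta(f_v)\in\{0,\sigma(v)\}$, and hence $\chi(v)\beta(f_v)\le\frac12(1+\chi(v)\sigma(v))$. If $f_v$ is outer, this inequality fails by at most $1$. Therefore
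\[
\Sigma_2\lesssim\frac s2+\frac{\rho_1}5+\rho_2\le\frac s2+\rho ,
\]
and (a) follows from~\eqref{eq:u}.

(b) A term of $\Sigma_2$ is positive only if $v\in P^+$ or $\beta(f_v)=-1$. By~\eqref{eq:first}, we have $|P^+|\lesssim s/2+|\{v\in P:\beta(e_v)=-1\}|$. Thus $\Sigma_2\lesssim s/2+\nu^-$. Since $\Sigma_1=\nu^+-\nu^-$, part (b) also follows from~\eqref{eq:u}.
\end{proof}

We now distinguish how many of $x,y$ form a couple with a vertex outside $\{x,y\}$. Outer spokes are offered only in the biased cherries of such couples.

\smallskip\noindent\emph{Case 1: neither of them does.}
Then $\rho=0$. If there are at most $0.6n$ $xy$-cherries, then $s\ge0.4n-2$, and Claim~\ref{claim:u}(a) gives $u\gtrsim0.08n$. Otherwise $\{x,y\}$ becomes a couple and has $0.2n$ biased cherries. Say $x$ is low. In these cherries, the edge at $x$ becomes red with probability $0.3$. In every other round, the expected number of new red edges at $x$ is half the number of offered edges at $x$. By Lemma~\ref{lem:azuma},
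\[
\deg_C(x)\approx0.3\cdot0.2n+0.5\cdot0.8n=0.46n .
\]

\smallskip\noindent\emph{Case 2: exactly one of them does.}
Say $\{x,x'\}$ is a couple with $x'\neq y$. There are at least $0.4n+\rho$ $xx'$-cherries. Their centers are distinct and lie in $P\cup\{y\}$. Hence $s-\rho\ge0.4n-1$, and Claim~\ref{claim:u}(a) gives $u\gtrsim0.08n$.

\smallskip\noindent\emph{Case 3: both of them do.}
The first $0.4n$ cherries of each of the two couples are not biased. So at least $0.8n-2$ of the $2s$ spokes have $\beta(e)=0$, and $\nu^+\le2s-0.8n+2$. Now Claim~\ref{claim:u}(b) gives $u\gtrsim0.08n$.

\smallskip
Thus~\eqref{eq:goal} holds in every case.
\end{proof}

\section{Delaying Waiter's win}\label{sec:delay}

It remains to prove Theorem~\ref{thm:fast}. Put $\zeta=\eps/10$ and $m=\lfloor(1+\zeta^2)n\rfloor$. Let $T$ be an $n$-vertex tree with exactly three non-leaves, such that one of them has degree $\lfloor(\frac13+\eps)n\rfloor$ and the degrees of the other two differ by at most one. For large $n$, the first degree exceeds each of the other two by at least $\eps n$.

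\subsection*{Strategy description}
Client keeps a linear order of $V(K_n)$, whose first vertex is called the \emph{leader}. Of two disjoint edges he takes each with probability $1/2$. In a $vw$-cherry he takes the edge at the later one of $v,w$ with probability $1-\zeta$. Otherwise he takes the other edge, and we call this a \emph{deviation}.

If after a round some vertex has a larger red degree than the leader, Client moves one such vertex to the front of the order and moves the old leader to the end. So the leader always has maximum red degree, and at a change of leader the degrees of the old and the new leader differ by one.

\subsection*{Strategy discussion}
Fix a strategy of Waiter and consider the first $m$ rounds. We will apply Lemma~\ref{lem:azuma} a bounded number of times for each set $S$ of three vertices and each $x\in S$. With probability $1-o(1)$ all these conclusions hold, and we assume that they do. In particular, the number $J$ of deviations satisfies $J\le\zeta m+o(n)\le2\zeta n$.

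Suppose for a contradiction that after $m$ rounds there is a red copy of $T$. Let $S=\{x,y,z\}$ be its set of non-leaves, where $x$ has the largest degree in the copy and $y$ precedes $z$ in the final order. At most $\zeta^2n+1$ red edges lie outside the copy. So all vertices outside $S$ have red degree at most $\zeta^2n+2$, the final leader is $x$, and at the end
\begin{equation}\label{eq:gap}
\deg_C(x)-\deg_C(z)\ge(10\zeta-\zeta^2)n-1 .
\end{equation}

Call a vertex outside $S$ \emph{open} as long as it has no red edge to $S$. After $m$ rounds no vertex is open. A round is \emph{regular} if both offered edges join $S$ to open vertices, and these open vertices either coincide or both have no colored edge to $S$.

\begin{claim}
The number $I$ of rounds that are not regular is at most $\zeta n+o(n)$.
\end{claim}

\begin{proof}
Every such round is of at least one of the following kinds.
\begin{enumerate}[(a)]
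\item An offered edge joins $S$ to an open vertex that has two blue edges to $S$.
\item For some open vertex $v$ with exactly one blue edge to $S$, exactly one offered edge joins $v$ to $S$.
\item An offered edge does not join $S$ to an open vertex.
\end{enumerate}
Each of Client's two choices always has probability at least $\zeta$. We use this together with Lemma~\ref{lem:azuma}.

A round of kind (a) creates a vertex with three blue edges to $S$ with probability at least $\zeta$. This never happened, so there are $o(n)$ such rounds.

A round of kind (b) creates an open vertex with two blue edges to $S$ with probability at least $\zeta$. Each such vertex later gets its red edge to $S$ in a separate round of kind (a). So this happened $o(n)$ times, and there are $o(n)$ rounds of kind (b).

In a round of kind (c), with probability at least $\zeta$ the number of open vertices does not drop. The number of rounds without such a drop is $m-(n-3)\le\zeta^2n+3$. So there are at most $\zeta n+o(n)$ rounds of kind (c).
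\end{proof}

Let $\tau$ be the last round after which the order changed, with $\tau=0$ if it never changed. If $\tau>0$, then the leader replaced at that time is the last vertex of the final order, so it equals $z$ or lies outside $S$. In all cases,
\begin{equation}\label{eq:tau}
\deg_C(x)-\deg_C(z)\le\zeta^2n+3\qquad\text{after round $\tau$.}
\end{equation}

Consider the regular rounds after round $\tau$ in which the two open vertices are distinct. Let $g$ and $g'$ be the numbers of red and of blue edges at $x$ created in these rounds. If both offered edges contain $x$, then one becomes red and one blue. If exactly one contains $x$, then the edges are disjoint and Client chooses fairly. Since Lemma~\ref{lem:azuma} controls all partial sums at once, we get $g\le g'+o(n)$.

Any other regular round is a cherry centered at an open vertex. After round $\tau$ it gives $x$ a red edge only in case of a deviation. So $\deg_C(x)$ grows by at most $g+I+J$ after round $\tau$.

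Each of the $g'$ blue edges $xw$ leaves $w$ open with $yw$ and $zw$ free, and these vertices $w$ are distinct. Consider the next round in which an edge between $w$ and $S$ is offered. For at most $2I$ vertices $w$ this round is not regular. For all others it is the $yz$-cherry with center $w$, and Client takes $zw$ unless he deviates. So $\deg_C(z)$ grows by at least $g'-2I-J$ after round $\tau$.

Together with~\eqref{eq:tau}, this shows that after $m$ rounds
\[
\deg_C(x)-\deg_C(z)\le\zeta^2n+3I+2J+o(n)\le(7\zeta+\zeta^2)n+o(n),
\]
which contradicts~\eqref{eq:gap}. \hfill$\Box$

\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:old} and~\ref{thm:fast} determine the maximum degree up to which Waiter can force every spanning tree asymptotically fast. Without a time limit, we have shown that every limit point of $D(n)/n$ lies in $[0.4375,0.46]$. We do not claim that either endpoint is optimal, and the conjecture from~\cite{source} that $D(n)/n$ converges remains open.

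\subsection{Two stars and three stars}
Our lower bound comes from three stars that cover a set exactly, while Client's strategy in Section~\ref{sec:avoid} only prevents two large disjoint stars. By Theorems~\ref{thm:lower} and~\ref{thm:twostars}, the largest $d$ for which Waiter can force two vertex-disjoint stars with $d$ edges each in $K_n$ also lies between $\frac7{16}n-O(1)$ and $(0.46+o(1))n$.

\begin{question}
Is this largest $d$ equal to $D(n)+o(n)$?
\end{question}

\subsection{Duration of the game}
Fix $c\in(\frac13,\frac7{16})$. By Theorems~\ref{thm:lower} and~\ref{thm:fast}, the number of rounds that Waiter needs for the hardest tree with $\Delta(T)\le cn$ lies between $(1+\Omega(1))n$ and $8n$. We do not know its asymptotic value for any such $c$.

\end{document}
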